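\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\em Proof.}~~}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On convergence and rotating waves for competition-diffusion systems with a degenerate segregation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two strongly competing species with arbitrary diffusion coefficients and Dirichlet data whose weighted difference does not vanish identically. Suppose that the linearisation at each stationary solution of the segregation limit has a kernel of dimension at most one, and that these solutions do not form a closed curve. We prove that, for large competition rate $k$, every non-negative solution of the system converges to a stationary state. In one space dimension the two conditions always hold, so no non-degeneracy hypothesis is needed. In every higher dimension unconditional convergence is false: for a fixed domain, fixed constant boundary data, equal diffusion and logistic growth, we construct rotating waves for all large $k$, with angular speed of exact order $k^{-2/3}$.
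\end{abstract}

\section{Introduction}
This paper concerns the long-time dynamics, for large $k$, of the system
\begin{equation}\label{sys}
\begin{aligned}
u_t&=d_1\Delta u+f(u)-kuv&&\text{in }\Omega,\\
v_t&=d_2\Delta v+g(v)-\alpha kuv&&\text{in }\Omega,
\end{aligned}
\end{equation}
under the boundary conditions
\begin{equation}\label{bc}
u=m_1^k\ge0,\qquad v=m_2^k\ge0\qquad\text{on }\partial\Omega .
\end{equation}
The habitat $\Omega\subset\R^N$ is a bounded domain, $d_1,d_2,\alpha>0$, and $m_i^k\to m_i$ as $k\to\infty$. In this limit the two species segregate. With $w^\pm=\max\{\pm w,0\}$, the stationary limit problem for $w=\alpha d_1u-d_2v$ is
$$(S)\quad\left\{\begin{array}{ll}
-\Delta w=\alpha f\big(w^+/(\alpha d_1)\big)-g(w^-/d_2)=:h(w)&\text{in }\Omega,\\[2pt]
w=\alpha d_1m_1-d_2m_2=:m&\text{on }\partial\Omega .
\end{array}\right.$$
Crooks, Dancer and Hilhorst \cite[Thm 4.4]{CDH} proved that if $d_1=d_2$, $m\not\equiv0$ on $\partial\Omega$, and every solution of $(S)$ is non-degenerate, then for large $k$ every non-negative solution of (\ref{sys}), (\ref{bc}) converges as $t\to\infty$. They also observed that non-degeneracy can fail, even on an interval. We keep the assumption $m\not\equiv0$, weaken the others, and determine in which dimensions non-degeneracy can be omitted altogether.

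Our first result, Theorem \ref{main}, gives convergence for all $d_1,d_2>0$ under the condition
\begin{description}
\item[(H)] for each solution $w$ of $(S)$, the Dirichlet operator $\Delta+h'(w)$ has a kernel of dimension at most one, and the solution set of $(S)$ contains no simple closed curve.
\end{description}
This includes the non-degenerate case, and also allows folds, simple bifurcation points and arcs of solutions. \emph{When $N=1$, condition {\bf (H)} always holds}, so convergence is unconditional.

Our second result, Theorem \ref{waves}, shows that \emph{unconditional convergence fails for every $N\ge2$}. The example has $d_1=d_2=\alpha=1$, logistic $f$ and $g$, and constant boundary data. The domain and all data are independent of $k$, and there is a non-stationary periodic solution for every large $k$. It drifts along a circle of solutions of $(S)$, driven by the thin layer in which the species overlap. Thus a gradient structure in the limit problem does not force simple dynamics for large finite $k$.

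The convergence proof starts from two ideas of Dancer and Zhang \cite{DZ}, also used in \cite{CDH}: the energy of the limit problem locates $\omega$-limit sets, and Kato's inequality controls the linearised system uniformly in $k$. In Section 2 we combine Kato's inequality with a duality estimate in the spirit of Pierre and Schmitt \cite{PS}. This replaces the blow-up arguments of \cite{DZ,CDH} and does not need equal diffusion. Section 3 treats non-isolated solutions of $(S)$ by a simple form of Conley's chain recurrence \cite{Co}. In Section 4 we show that each $\omega$-limit set embeds in a line, and finish with an argument of the type due to Hale and Raugel \cite{HR} and Brunovsk\'y and Pol\'a\v{c}ik \cite{BP}. Sections 5 and 6 contain the example. The reduction to a scalar logistic equation used there is related to that of Dancer and Du \cite{DD}. The layer of width $k^{-1/3}$ and its profile are known from Conti, Terracini and Verzini \cite{CTV}; see also \cite{LT}.

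The segregation limit on bounded time intervals, with unequal diffusion, was obtained in \cite{CDHMN}. Convergence for large $k$ was proved for homogeneous boundary conditions in \cite{DZ}, and for many species by Dancer, Wang and Zhang \cite{DWZ}, in both cases under non-degeneracy assumptions. Lai and Velichkov \cite{LV} prove exponential convergence for the segregated limit itself when the reaction terms have small Lipschitz constants. Rotating waves are known in limit problems with three or more species and asymmetric competition; see \cite{SVZ} and its references. There the limit problem itself rotates, which is impossible here.

\section{Setting of the problem and a linear lemma}
Let $\Omega\subset\R^N$ be bounded, open and connected, with $C^{2,\mu}$ boundary. We write $(P_k)$ for (\ref{sys}), (\ref{bc}) with arbitrary non-negative initial data in $C(\clo)^2$ satisfying (\ref{bc}). Fix $p>N$ with $p\ge2$. Our standing assumptions are:
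\begin{description}
\item[(a)] $f,g\in C^1([0,\infty))$ vanish at $0$ and are negative on $(1,\infty)$;
\item[(b)] $m_i^k,m_i\in W^{2,p}(\Omega)$ are non-negative, $m_i^k\to m_i$ uniformly on $\partial\Omega$, and $m\not\equiv0$ on $\partial\Omega$.
\end{description}
Replacing $u$ by $\alpha u$, we take $\alpha=1$; this only changes the threshold in {\bf (a)}. Fix $M$ such that $f,g<0$ on $[M-1,\infty)$ and $m_i^k\le M-1$ on $\partial\Omega$ for large $k$. Let $\Lambda$ bound $|f'|$ and $|g'|$ on $[0,M]$.

For fixed $k$, standard parabolic theory gives a unique global non-negative solution, whose orbit for $t\ge1$ is relatively compact in $W^{2,p}(\Omega)^2$ (as in \cite[Lemmas 2.3, 3.1]{CDH}). Comparison with $z'=f(z)$ and $z'=g(z)$ gives $u,v\le M$ after a finite time, so we assume this bound from the start.

The set $\ms$ of solutions of $(S)$ is compact in $W^{2,p}(\Omega)$, by the maximum principle and elliptic estimates. Each $w\in\ms$ satisfies $|\Delta w|\le C|w|$ and $w\not\equiv0$, so its zero set has measure zero \cite{CF}. Hence $L_w=\Delta+h'(w)$ is well defined on $H^2\cap H_0^1$. Put
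$$\Theta(w)=(w^+/d_1,\,w^-/d_2),\qquad \beta(w)=w^+/d_1-w^-/d_2 .$$
The problem $L_we=\mu\beta'(w)e$ has discrete real spectrum and a complete system of bounded eigenfunctions, orthogonal for the weight $\beta'(w)$. We call $\gamma>0$ a \emph{gap} for $w$ if no eigenvalue satisfies $0<|\mu|\le\gamma$. We write $G$ for the inverse of $-\Delta$ with zero boundary values, and $\langle\cdot,\cdot\rangle$ for the product in $L^2(\Omega)$.

Let $\X$ be the metrisable space of measurable maps $U:\Omega\times\R\to[0,M]^2$, with $L^2$ convergence on bounded time intervals. The shifts $\sigma_tU=U(\cdot,\cdot+t)$ form a continuous flow on $\X$. An \emph{entire solution} is an element of $\X$ solving (\ref{sys}), (\ref{bc}) for all $t\in\R$. Given a solution $U$ of $(P_k)$, extended to $t<0$ by its initial value, its \emph{limit set} $\omega$ consists of the limit points of $\sigma_tU$ as $t\to\infty$. It is a non-empty, compact, connected, shift-invariant set of entire solutions. The solution $U$ converges in $W^{2,p}(\Omega)^2$ to a stationary state exactly when $\omega$ is a point.

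\begin{lemma}\label{cpt}
Let $O\subset\R^{N+1}$ be open, $d>0$, and $(\partial_t-d\Delta)z_j=F_j+\Delta H_j$ in $O$. If $z_j,F_j$ are bounded in $L^1_{loc}(O)$ and $H_j\to0$ in $L^{3/2}_{loc}(O)$, then $(z_j)$ is relatively compact in $L^1_{loc}(O)$.
\end{lemma}
\pf Let $\Gamma_d$ be the heat kernel and $\chi\in C_0^\infty(O)$ a cut-off. Since $\Gamma_d\in L^1_{loc}$, the sequence $\Gamma_d*(\chi F_j)$ is relatively compact in $L^1_{loc}$. The parabolic Calder\'on--Zygmund inequality gives $\Delta\Gamma_d*(\chi H_j)\to0$ in $L^{3/2}$. After subtracting these two terms from $z_j$, what remains is bounded in $L^1_{loc}$ and solves the heat equation in the interior of $\{\chi=1\}$. It is therefore relatively compact there. \qed

Given entire solutions $U=(u,v)$ and $U'=(u',v')$, consider
\begin{equation}\label{lin}
\begin{aligned}
\phi_t&=d_1\Delta\phi+a\phi-k(\bar v\phi+\bar u\psi),\\
\psi_t&=d_2\Delta\psi+b\psi-k(\bar v\phi+\bar u\psi),
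\end{aligned}
\qquad \phi=\psi=0\ \text{ on }\partial\Omega,
\end{equation}
where $(\bar u,\bar v)=\frac12(U+U')$, $a=\int_0^1f'(su+(1-s)u')\,ds$, and $b$ is defined likewise from $g,v,v'$. The difference $U-U'$ solves (\ref{lin}). If $U=U'$, then (\ref{lin}) is the linearisation along $U$. We consider solutions $\Phi=(\phi,\psi)$ that are continuous on $\clo\times\R$ and lie in $W^{2,1}_2$ on bounded time intervals, and we set
$$y=|\phi|+|\psi|,\qquad \mn(t)=\int_\Omega y(x,t)\,dx .$$

\begin{lemma}\label{est}
The function $e^{-\Lambda t}\mn(t)$ is non-increasing, and
$$\|y\|_{L^2(\Omega\times(t+1,t+2))}\le C\mn(t),$$
with $C$ independent of $k,U,U',\Phi$ and $t$.
\end{lemma}
\pf Kato's inequality gives
\begin{equation}\label{kato}
\begin{aligned}
|\phi|_t-d_1\Delta|\phi|&\le\Lambda|\phi|-k\bar v|\phi|+k\bar u|\psi|,\\
|\psi|_t-d_2\Delta|\psi|&\le\Lambda|\psi|+k\bar v|\phi|-k\bar u|\psi|,
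\end{aligned}
\end{equation}
in weak form against bounded non-negative $H^1(\Omega)$ functions. The terms in $k$ cancel in the sum. Testing the sum with $1$ gives $\mn'\le\Lambda\mn$. Testing it with $Gy\ge0$ gives, for $X=\langle y,Gy\rangle=\|y\|_{H^{-1}}^2$,
\begin{equation}\label{dual}
X'+2\min\{d_1,d_2\}\|y\|_2^2\le2\Lambda X .
\end{equation}
We may assume $\mn(t)=1$, so that $\mn\le e^{2\Lambda}$ on $[t,t+2]$. Choose $r\in(1,2)$ with $L^r\subset H^{-1}$. Interpolation gives $X^{1/2}\le C\|y\|_2^\vartheta$ on this interval, for some $\vartheta\in(0,1)$. Thus $X'\le2\Lambda X-cX^{1/\vartheta}$, which bounds $X$ on $[t+1,t+2]$ independently of $X(t)$. Now integrate (\ref{dual}). \qed

The monotonicity has a consequence that we use twice: if a sequence of such functions $\mn_j$ converges to a constant in $L^1_{loc}(\R)$, then it does so locally uniformly.

\begin{lemma}\label{key}
Let $k_j\to\infty$, and let $U_j,U_j'$ be entire solutions for $k=k_j$, both converging in $\X$ to $\Theta(w)$, where $w\in\ms$. Let $\gamma$ be a gap for $w$. Suppose that $\Phi_j$ solves the corresponding system (\ref{lin}), with $\mn_j(0)=1$ and $\mn_j(t)\le e^{\gamma|t|}$ for all $t$. Then, along a subsequence, $\mn_j\to1$ locally uniformly, and $d_1\phi_j-d_2\psi_j$ converges weakly in $L^2$ on bounded time intervals to a time-independent function $e\in\ker L_w\setminus\{0\}$.
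\end{lemma}
\pf By Lemma \ref{est} we may assume $\Phi_j\rightharpoonup(\phi,\psi)$ in $L^2$ on bounded time intervals. Let $O=\{x\in\Omega:w>0\}\times\R$ and $0\le\chi\in C_0^\infty(O)$. Testing the second inequality of (\ref{kato}) with $\chi/k_j$ gives
$$\iint\bar u_j|\psi_j|\chi\le C/k_j+\iint\bar v_j|\phi_j|\chi .$$
Since $(\bar u_j,\bar v_j)\to(w/d_1,0)$ in $L^2_{loc}(O)$, it follows that $\psi_j\to0$ in $L^1_{loc}(O)$, and hence in $L^{3/2}_{loc}(O)$. Lemma \ref{cpt}, applied to
$$(\partial_t-d_1\Delta)(\phi_j-\psi_j)=a_j\phi_j-b_j\psi_j+(d_1-d_2)\Delta\psi_j ,$$
shows that $\phi_j\to\phi$ in $L^1_{loc}(O)$. The same argument, with the components exchanged, applies where $w<0$. The set $\{w=0\}$ is null, and the $L^2$ bound gives uniform integrability. So $\Phi_j\to(\phi,\psi)$ in $L^1(\Omega\times I)$ for every bounded interval $I$.

Put $\zeta=d_1\phi-d_2\psi$. Since $\psi=0$ where $w>0$ and $\phi=0$ where $w<0$, we have $\phi-\psi=\beta'(w)\zeta$ and $a_j\phi_j-b_j\psi_j\to h'(w)\zeta$. Subtract the equations (\ref{lin}), test with an eigenfunction $e_\mu$ of eigenvalue $\mu$, and let $j\to\infty$. We obtain $\langle\beta'(w)\zeta(t),e_\mu\rangle=c\exp(\mu t)$. This is $O(\exp(\gamma|t|))$ on $\R$, so $c=0$ unless $\mu=0$. Therefore $\zeta$ is a time-independent element $e$ of $\ker L_w$. Consequently $\mn_j\to\int\beta'(w)|e|$ in $L^1_{loc}$, and so locally uniformly. Taking $t=0$ shows that this constant is $1$. \qed

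\section{Long-time behaviour (1): the location of limit sets}
Let $\bar m$ be the harmonic extension of $m|_{\partial\Omega}$. Denote by $\ma$ the set of functions $w$ on $\Omega\times\R$ such that $\Theta(w)\in\X$ and
\begin{equation}\label{lim}
\partial_tG\beta(w)=\bar m-w+Gh(w)
\end{equation}
in distributions. This is a weak form of $\beta(w)_t=\Delta w+h(w)$, $w|_{\partial\Omega}=m$. Its time-independent solutions are the elements of $\ms$. The associated energy is
$$E(w)=\int_\Omega\tfrac12|\nabla w|^2-H(w)\,dx,\qquad H'=h .$$

\begin{lemma}\label{energy}
(i) If $U_j$ are entire solutions for $k=k_j\to\infty$, then a subsequence converges in $\X$ to an element of $\Theta(\ma)$.

(ii) The set $\ma$ is compact in $L^2_{loc}(\R;H^1(\Omega))$. For $w\in\ma$, the function $E(w(t))$ is continuous, and with some $c>0$,
\begin{equation}\label{diss}
E(w(s))-E(w(t))\ge c\int_s^t\|w_t\|_2^2\qquad(s<t).
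\end{equation}
\end{lemma}
\pf (i) Testing (\ref{sys}) with cut-offs bounds $k_ju_jv_j$ in $L^1_{loc}(\Omega\times\R)$. By Lemma \ref{cpt} and the bound $M$, a subsequence converges in $\X$ to a pair $(u,v)$ with $uv=0$. Thus $(u,v)=\Theta(w)$, where $w=d_1u-d_2v$. Subtracting the equations, applying $G$ and passing to the limit gives (\ref{lim}).

(ii) For $\tau>0$ let $z(t)=\beta(w(t+\tau))-\beta(w(t))$ and $X=\langle z,Gz\rangle$. By (\ref{lim}), $\|Gz\|_2\le C\tau$, so $X\le C\tau\|z\|_2$. Test the time difference of (\ref{lim}) with $z$, which is justified by mollifying in $t$. Since $\beta$ is increasing and bi-Lipschitz, we get
$$X'\le-c\|z\|_2^2+C\tau\|z\|_2 .$$
Multiply by $\chi(t)^2$, with $0\le\chi\in C_0^\infty(\R)$, and integrate. This yields $\int\chi^2\|z\|_2^2\le C\tau\int\chi\|z\|_2$, and hence $\int\chi^2\|z\|_2^2\le C\tau^2$.

So $\beta(w)_t$ and $w_t$ are bounded in $L^2$ on bounded time intervals, uniformly on $\ma$. By (\ref{lim}), $w-\bar m$ is then bounded in $L^2_{loc}(\R;H^2\cap H^1_0)$. As $\ma$ is closed, the Aubin--Lions lemma gives compactness. This regularity also justifies $\frac{d}{dt}E(w)=-\langle\beta(w)_t,w_t\rangle$, which implies (\ref{diss}). \qed

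\begin{lemma}\label{cross}
Let $\omega$ be a limit set of $(P_k)$, let $F:\X\to\R$ be continuous, and suppose $\min_\omega F<c<\max_\omega F$. Then there are $V\in\omega$ and $\tau\in[1,2]$ with $F(V)\le c\le F(\sigma_\tau V)$.
\end{lemma}
\pf Let $\omega$ be the limit set of $U$. There are arbitrarily large $s$ and $s'>s+1$ with $F(\sigma_sU)<c<F(\sigma_{s'}U)$. Divide $[s,s']$ into equal steps of length $\tau\in[1,2]$. One step $[t,t+\tau]$ satisfies $F(\sigma_tU)\le c\le F(\sigma_{t+\tau}U)$. Let $s\to\infty$ and take a convergent subsequence. \qed

\begin{theorem}\label{close}
Suppose that $E(\ms)$ has empty interior. Let $\omega_j$ be limit sets of $(P_{k_j})$, with $k_j\to\infty$. Then a subsequence converges in the Hausdorff metric of $\X$ to $\Theta(K)$, where $K\subset\ms$ is compact and connected.
\end{theorem}
\pf By Lemma \ref{energy}, $\Theta(\ma)\cup\bigcup_j\omega_j$ is compact, and a subsequence of $\omega_j$ converges to a compact, connected, shift-invariant set $\Theta(K)$ with $K\subset\ma$. The function $F(\Theta(w))=\int_0^1E(w(t))\,dt$ is continuous on the compact set $\Theta(\ma)$. Extend it continuously to $\X$.

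If some element of $K$ depends on time, then $F$ is non-constant on $\Theta(K)$, by (\ref{diss}). Choose $c\notin E(\ms)$ strictly between its extreme values there. Apply Lemma \ref{cross} to $\omega_j$ and let $j\to\infty$. We find $w\in K$ and $\tau\in[1,2]$ with
$$\int_0^1E(w(t))\,dt\le c\le\int_\tau^{\tau+1}E(w(t))\,dt .$$
By (\ref{diss}), $w$ is stationary on $[0,\tau+1]$ with energy $c$. So $c\in E(\ms)$, a contradiction. \qed

\section{Long-time behaviour (2): convergence to a single state}
We first record what {\bf (H)} says about $\ms$.

\begin{lemma}\label{struct}
Assume {\bf (H)}. Then $E(\ms)$ has measure zero. Moreover, if $K\subset\ms$ is compact and connected, then
\begin{description}
\item[(i)] some $\gamma>0$ is a gap for every $w\in K$;
\item[(ii)] there is a $C^1$ function $\Pi:L^2(\Omega)\to\R$, injective on $K$, such that $\Pi'(w)e\ne0$ whenever $w\in K$ and $e\in\ker L_w\setminus\{0\}$.
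\end{description}
\end{lemma}
\pf Suppose that $w_j\ne w_j'$ in $\ms$ both tend to $w$. Then $\zeta_j=(w_j-w_j')/\|w_j-w_j'\|_2$ solves $\Delta\zeta_j+q_j\zeta_j=0$, where $q_j\to h'(w)$ boundedly a.e. Hence
\begin{equation}\label{sec}
\text{a subsequence of $\zeta_j$ converges in $H^1_0$ to a unit vector of $\ker L_w$.}
\end{equation}
So $w$ is isolated if $\ker L_w=\{0\}$. Otherwise let $e$ span the kernel and put $\pi=\langle\cdot,e\rangle$. By (\ref{sec}), there is a compact neighbourhood $O$ of $w$ in $\ms$ on which
\begin{equation}\label{bilip}
\|w'-w''\|_{H^1}\le C|\pi w'-\pi w''| .
\end{equation}
As $w''$ is a critical point of $E$, we deduce $|E(w')-E(w'')|\le C|\pi w'-\pi w''|^2$. Covering $\pi(O)$ by $n$ intervals of length $C/n$ shows that $E(O)$ has measure at most $C/n$. Thus $E(\ms)$ is null.

If $K$ is a point, (i) is clear, and (ii) holds with $\Pi=\pi$ or $\Pi=0$. Otherwise no point of $K$ is isolated, so all kernels along $K$ are one-dimensional. If (i) failed, there would be $w_j\to w$ in $K$ with eigenvalues $0\ne\mu_j\to0$. Eigenfunctions for $\mu_j$ and for $0$, orthonormal for the weight $\beta'(w_j)$, would have subsequences converging to two independent elements of $\ker L_w$. This proves (i).

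For (ii), fix $w\in K$. By (\ref{bilip}), $\pi$ maps a small open neighbourhood of $w$ in $K$, different from $K$, homeomorphically onto a relatively closed subset $Z$ of an open interval. No point of $Z$ lies between two points of this interval that are not in $Z$, since $K$ would then have a non-empty proper subset that is open and closed. Hence, near $\pi w$, the set $Z$ is an interval with $\pi w$ as an interior point or an end point.

As $w',w''$ tend to a point $\tilde w$ of this neighbourhood, (\ref{sec}) and (\ref{bilip}) show that $(w'-w'')/(\pi w'-\pi w'')$ tends to the unique $\tilde e\in\ker L_{\tilde w}$ with $\pi\tilde e=1$. So $K$ is a compact connected one-dimensional $C^1$ manifold, possibly with boundary, whose tangent lines are the kernels. By {\bf (H)} it is an arc. A regular $C^1$ parameter on this arc is locally a $C^1$ function of one of the functionals $\pi$, and so extends locally to $L^2(\Omega)$. A finite partition of unity gives $\Pi$. \qed

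The next lemma is the main step. It shows that two nearby orbits in a limit set differ, to leading order, by an element of the kernel.

\begin{lemma}\label{secant}
Let $k_j\to\infty$ and $\omega_j\to\Theta(K)$ as in Theorem \ref{close}, and let $\gamma$ be a gap for every point of $K$. Let $U_j,U_j'\in\omega_j$ both tend to $\Theta(w)$. Suppose that $\Phi_j\not\equiv0$, and that either $\Phi_j=U_j-U_j'$, or $U_j=U_j'$ and $\Phi_j$ is a solution of (\ref{lin}) with at most polynomial growth on $\R$. Write
$$W(\phi,\psi)=\int_0^1(d_1\phi-d_2\psi)\,dt .$$
Then, along a subsequence, there are $c_j>0$ such that $c_jW(\Phi_j)$ converges weakly in $L^2(\Omega)$ to a non-zero element of $\ker L_w$.
\end{lemma}
\pf Let $t_j$ maximise $e^{-\gamma|t|}\mn_j(t)$. Put $c_j=1/\mn_j(t_j)$ and $\tilde\Phi_j=c_j\sigma_{t_j}\Phi_j$. The corresponding $L^1$ norms satisfy $\tilde\mn_j(0)=1$ and
\begin{equation}\label{weight}
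\tilde\mn_j(t)\le e^{\gamma(|t_j+t|-|t_j|)}\le e^{\gamma|t|}.
\end{equation}
Along a subsequence, $\sigma_{t_j}U_j\to\Theta(\tilde w)$ and $\sigma_{t_j}U'_j\to\Theta(\tilde w')$, with $\tilde w,\tilde w'\in K$. If $\tilde w=\tilde w'$, Lemma \ref{key} gives $\tilde\mn_j\to1$ locally uniformly. If $\tilde w\ne\tilde w'$, then $\Phi_j=U_j-U_j'$ and $\mn_j(t_j+\cdot)$ converges in $L^1_{loc}$ to a positive constant. So again $\tilde\mn_j\to1$ locally uniformly.

Take $t=-\sgn(t_j)\min\{1,|t_j|\}$ in (\ref{weight}). We get $e^{-\gamma\min\{1,|t_j|\}}\ge1-o(1)$, so $t_j\to0$. Therefore $\tilde w=\tilde w'=w$, and the conclusion follows by applying Lemma \ref{key} to
$c_jW(\Phi_j)=\int_{-t_j}^{1-t_j}(d_1\tilde\phi_j-d_2\tilde\psi_j)\,dt$. \qed

We also need a version, for fixed $k$, of the convergence principle of \cite{HR,BP}.

\begin{lemma}\label{hr}
Let $\omega$ be a limit set of $(P_k)$ that consists of stationary states and is a point or an arc. Suppose that at each point of $\omega$ the solutions of the linearised system with at most polynomial growth on $\R$ form a space of dimension at most one. Then $\omega$ is a point.
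\end{lemma}
\pf Suppose that $\omega$, the limit set of $U$, is an arc with an interior point $U_*$. Extend $f,g$ to $C^1$ functions on $\R$. The time-one map $T$ is $C^1$ near $U_*$ in $U_*+C_0(\clo)^2$, and $A=T'(U_*)$ is compact. The spectral subspace of $A$ for the unit circle has dimension at most one. Since $U_*$ is not an isolated fixed point, this subspace is spanned by a vector $e$ with $Ae=e$. Let $Y=Y^u\oplus Y^s$ be the complementary spectral subspace.

Apply the implicit function theorem to the $Y$-component of the fixed point equation. All fixed points near $U_*$ lie on a $C^1$ curve $P(s)\in U_*+se+Y$. Since $U_*$ is interior to the arc, $P(s)$ is fixed for all small $|s|$. In the coordinates $P(s)+y$, $y\in Y$, the map $T$ therefore reads
$$s'=s+o(\|y\|),\qquad y'=Ay+o(\|y\|)\qquad\text{as }(s,y)\to0 .$$
In adapted norms, $Q(y)=\|y^u\|-\|y^s\|$ satisfies $Q(Ay)-Q(y)\ge c\|y\|$. Thus, in a small closed box $B$ about $U_*$,
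\begin{equation}\label{tele}
|s'-s|\le Q(y')-Q(y).
\end{equation}

Because $\omega$ consists of fixed points, the $y$-coordinate of $U(t)$ tends to zero as $t\to\infty$ through times at which $U(t)\in B\cup T(B)$. Choose $t_j\to\infty$ with $U(t_j)\to U_*$. Summing (\ref{tele}) and using induction on $i$, we see that for large $j$ all the points $U(t_j+i)$, $i\ge0$, stay in $B$, with coordinates that are $o(1)$ uniformly in $i$ as $j\to\infty$. Continuity of the semiflow gives $U(t)\to U_*$, a contradiction. \qed

\begin{theorem}\label{main}
Let $d_1,d_2,\alpha>0$ and assume {\bf (a)} and {\bf (b)}. Suppose that either $N=1$ or {\bf (H)} holds. Then there is $k_0$, independent of the initial data, such that for $k\ge k_0$ every non-negative solution of $(P_k)$ converges in $W^{2,p}(\Omega)^2$ to a stationary solution as $t\to\infty$.
\end{theorem}
\pf If $N=1$, let $x_0$ be an end point of $\Omega$. By uniqueness for initial value problems, the derivative at $x_0$ defines a continuous injection into $\R$ of each $\ker L_w$, and also of $\ms$. So {\bf (H)} holds in either case.

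Suppose that there are $k_j\to\infty$ and limit sets $\omega_j$ that are not points. By Lemma \ref{struct} and Theorem \ref{close}, we may assume $\omega_j\to\Theta(K)$. Take $\gamma$ and $\Pi$ from Lemma \ref{struct}, and put $F=\Pi\circ W$. This is continuous on $\X$, and $W(\Theta(w))=w$ for $w\in K$.

First, $F$ is injective on $\omega_j$ for large $j$. Otherwise, along a subsequence, there are $U_j\ne U_j'$ in $\omega_j$ with $F(U_j)=F(U_j')$. Since $\Pi$ is injective on $K$, we may assume that both tend to the same $\Theta(w)$. Lemma \ref{secant} and the continuity of $\Pi'$ then give
$$0=c_j\big(F(U_j)-F(U_j')\big)\to\Pi'(w)e\ne0 .$$
Hence $\omega_j$ is an arc, parametrised by $F$.

Second, this arc consists of stationary states. A flow on an arc preserves order, and its non-stationary orbits are strictly monotone. Let $U\in\omega_j$ be non-stationary. Changing the sign of $F$ if necessary, assume that $F(\sigma_tU)$ decreases. Lemma \ref{cross}, with $c=F(U)$, gives $V\in\omega_j$ and $\tau\ge1$ with $F(V)\le c\le F(\sigma_\tau V)$. But order preservation gives $F(\sigma_\tau V)\le F(\sigma_\tau U)<c$.

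Third, the dimension hypothesis of Lemma \ref{hr} holds for large $j$. Otherwise, along a subsequence, it fails at points $U_j\in\omega_j$ with $U_j\to\Theta(w)$. We can then choose a polynomially bounded solution $\Phi_j\not\equiv0$ of the linearised system with $\Pi'(w)W(\Phi_j)=0$. This contradicts Lemmas \ref{secant} and \ref{struct}(ii).

Lemma \ref{hr} now shows that $\omega_j$ is a point for large $j$, contrary to our assumption. \qed

\section{On a circle of solutions of $(S)$}
From now on $N\ge2$, and we consider the data
\begin{equation}\label{data}
d_1=d_2=\alpha=1,\quad f(u)=au(1-u),\quad g(v)=bv(1-v),\quad m_1^k\equiv m,\quad m_2^k\equiv0,
\end{equation}
where $a,b,m$ are positive constants. They satisfy {\bf (a)} and {\bf (b)}. Write $x=(r\cos\theta,r\sin\theta,x')$. Our domain will be invariant under rotations in $\theta$, so a solution of $(S)$ that depends on $\theta$ generates a circle of solutions. We shall see that the drift along this circle is governed by
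$$I(w)=\int_{\{w=0\}}|\nabla w|^{1/3}\,w_\theta\,dS .$$
To find a solution with $I\ne0$, we use a resonance between two modes on a cylinder and then bend the cylinder into a ring. We begin with its cross-section.

\begin{lemma}\label{section}
There is a smooth bounded convex domain $D\subset\R^{N-1}$ with the following property. Let $\nu_1<\nu_2\le\cdots$ be its Dirichlet eigenvalues, with eigenfunctions $\psi_i$, where $\psi_1>0$. Put
$$\kappa^2=\tfrac13(\nu_3-\nu_1),\qquad q=\psi_3/\psi_1,\qquad M_i=\int_D\psi_1^3q^i .$$
Then $\nu_2<\nu_3<\nu_3+\kappa^2<\nu_4$, and
\begin{equation}\label{ineq}
2M_0M_4<9M_2^2,\qquad J:=\int_D\psi_1^{4/3}\big(\tfrac73\kappa^2q^2-|\nabla q|^2\big)<0 .
\end{equation}
\end{lemma}
\pf Consider first the box $B=(0,\pi)\times(0,1)^{N-2}$. Here $\nu_i=i^2+(N-2)\pi^2$ for $i\le4$, so $\kappa^2=8/3$. We may take
$$\psi_1=\Psi:=\sin y_1\prod_{i\ge2}\sin\pi y_i,\qquad q=4\cos^2y_1-1 .$$
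Up to a common positive factor, $M_i=\int_{-1}^1(1-s^2)(4s^2-1)^i\,ds$. For $i=0,2,4$ these integrals are $\frac43,\frac{36}{35},\frac{7372}{3465}$, which gives the first inequality in (\ref{ineq}). For the weight $\Psi^{4/3}$, the means of $\cos^2y_1$ and $\cos^4y_1$ are $\frac3{10}$ and $\frac{27}{160}$. So the means of $q^2$ and $|\nabla q|^2$ are $\frac{13}{10}$ and $\frac{42}5$, and $J=-\frac{14}{45}\int_B\Psi^{4/3}$. This settles $N=2$.

For $N\ge3$ we take the smooth convex domain $D=\{\Psi>c\}$, with $c>0$ small. As $c\to0$ these domains increase to $B$. Their eigenvalues converge, and the suitably normalised $\psi_1,\psi_3$ converge in $C^1_{loc}(B)$ and stay uniformly bounded. We have
$$\Delta(\Psi-c)^s=s(\Psi-c)^{s-2}\big[(s-1)|\nabla\Psi|^2-\nu_1(B)\Psi(\Psi-c)\big],$$
and $|\nabla\Psi|/\Psi\to\infty$ as $\Psi\to0$. Hence there is a fixed $c_0$ such that, in $\{c<\Psi<c_0\}$, the function $(\Psi-c)^{3/2}$ is subharmonic and $(\Delta+\nu_3)(\Psi-c)^{1/2}<0$. The maximum principle, applied to $\psi_1$ and to $\psi_3/(\Psi-c)^{1/2}$, gives
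$$\psi_1\ge C^{-1}(\Psi-c)^{3/2},\qquad|\psi_3|\le C(\Psi-c)^{1/2},$$
uniformly for small $c$. Thus $|\psi_3|^3\le C\psi_1$. By dominated convergence, $M_0,M_2,M_4$ and $\int\psi_1^{4/3}q^2$ tend to their values on $B$. Fatou's lemma for the gradient term then gives $J<0$ for small $c$. \qed

\begin{theorem}\label{circle}
For each $N\ge2$ there are a smooth bounded domain $\Omega$ invariant under rotations in $\theta$, positive constants $a,b,m$ with $a\ne b$, an integer $n$, and a solution $w_0$ of $(S)$ for the data (\ref{data}) that is $2\pi/n$-periodic in $\theta$, such that
\begin{description}
\item[(i)] $w_0$ changes sign and has $0$ as a regular value;
\item[(ii)] among $2\pi/n$-periodic functions, $\ker L_{w_0}$ is spanned by $\partial_\theta w_0\not\equiv0$;
\item[(iii)] $I(w_0)\ne0$.
\end{description}
\end{theorem}
\pf Take $D$ from Lemma \ref{section}. By Hopf's lemma, $q$ is smooth on $\overline D$. On the cylinder $\mc=(\R/2\pi\mathbb Z)\times D$, with coordinates $(\xi,y)$, put $\Delta_\kappa=\kappa^2\partial_\xi^2+\Delta_y$ and
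$$\lambda=\nu_3+\kappa^2=\nu_1+4\kappa^2 .$$
By separation of variables, the Dirichlet kernel $\mathcal V$ of $\Delta_\kappa+\lambda$ is spanned by the real and imaginary parts of $\psi_3e^{i\xi}$ and $\psi_1e^{2i\xi}$. Since $\lambda$ is not an eigenvalue of $D$, there is $\chi(y)$ with $(\Delta_y+\lambda)\chi=0$ and $\chi=1$ on $\partial D$. Modulo translations in $\xi$, we use the local coordinates
\begin{equation}\label{slice}
W=\eta\chi+\sqrt{\rho_1}\,\psi_3\sin(\xi+\vartheta)+\sqrt{\rho_2}\,\psi_1\sin2\xi,\qquad\rho_1,\rho_2>0,
\end{equation}
on $\eta\chi+\mathcal V$. The counterpart of $I$ on the cylinder is
$$I_\kappa(W)=\int_D\ \sum_{\xi:\,W(\xi,y)=0}\sgn(W_\xi)\big(\kappa^2W_\xi^2+|\nabla_yW|^2\big)^{2/3}dy .$$
We fix the parameters one after another.

\smallskip\noindent\emph{Step 1: an explicit mixed mode.} For small $\tau>0$ let
$$W^0=\psi_1P,\qquad P=\sin2\xi+\tau q\sin\xi=\sin\xi\,(2\cos\xi+\tau q).$$
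For each $y\in\overline D$, the function $P$ has four zeros, all simple. At $\xi=0,\pi$ we have $W^0_\xi=\psi_1(2\pm\tau q)$ and $\nabla_yW^0=0$. At the two zeros with $\cos\xi=-\tau q/2$ we have $W_\xi^0=-2\psi_1\sin^2\xi$ and $\nabla_yW^0=\tau\psi_1\sin\xi\,\nabla q$. The two pairs contribute $(2\kappa\psi_1)^{4/3}$ times
$$2+\tfrac19\tau^2q^2+O(\tau^4)\qquad\text{and}\qquad-2+\tfrac23\tau^2q^2-\frac{\tau^2|\nabla q|^2}{3\kappa^2}+O(\tau^4),$$
respectively. Hence
\begin{equation}\label{drift0}
I_\kappa(W^0)=\frac{(2\kappa)^{4/3}}{3\kappa^2}J\tau^2+O(\tau^4)<0 .
\end{equation}

Next let $F(s,\vartheta)=\int_0^{2\pi}|\sin2\xi+s\sin(\xi+\vartheta)|^3d\xi$. This is smooth for small $s$, because the zeros of the function inside the modulus are simple. It is even in each variable. At $s=0$ we have $F=8/3$, $F_{ss}=12$ and $F_{ssss}=6\sum_{i=0}^3\sin^4(\vartheta+i\pi/2)$. So
$$F=\tfrac83+6s^2+\tfrac18(3+\cos4\vartheta)s^4+O(s^6).$$
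For $\eta=0$, the function $\varphi=\int_\mc|W|^3$ therefore has, in the coordinates (\ref{slice}), the expansion
$$\varphi=\tfrac83M_0\rho_2^{3/2}+6M_2\rho_1\rho_2^{1/2}+\tfrac18(3+\cos4\vartheta)M_4\rho_1^2\rho_2^{-1/2}+O(\rho_1^3),$$
which may be differentiated. The point $W^0$ has coordinates $(\rho_1,\rho_2,\vartheta)=(\tau^2,1,0)$. There $\varphi_\vartheta=\varphi_{\rho_i\vartheta}=0$ by evenness, while
$$\varphi_{\vartheta\vartheta}=-2M_4\tau^4+O(\tau^6),\qquad\det(\varphi_{\rho_i\rho_l})=2M_0M_4-9M_2^2+O(\tau^2).$$
Using (\ref{ineq}), fix $\tau$ so small that both quantities are non-zero and (\ref{drift0}) holds. Define
$$\mathcal R(W)=\int_\mc\tfrac12\mu_1W_\xi^2-\tfrac12\mu_2W^2+\tfrac13|W|^3 .$$
On (\ref{slice}) its quadratic part is a constant plus
$$\tfrac\pi2\big[(\mu_1-\mu_2)\|\psi_3\|_2^2\rho_1+(4\mu_1-\mu_2)\|\psi_1\|_2^2\rho_2\big].$$
We can thus choose $\mu_1,\mu_2$ so that $W^0$ is a critical point of $\mathcal R$ on $\mathcal V$. It is non-degenerate modulo translations.

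\smallskip\noindent\emph{Step 2: positive boundary values.} Since $\mathcal R$ is $C^2$, this critical point continues, for small $\eta>0$, to a critical point $W^\eta=\eta\chi+\psi_1P^\eta$ on $\eta\chi+\mathcal V$. It is still non-degenerate modulo translations, and $P^\eta\to P$ in $C^1(\overline\mc)$ as $\eta\to0$. For each $y\in D$, the trigonometric polynomial $W^\eta(\cdot,y)$ has at most four zeros, and for small $\eta$ it has one near each zero of $P$. Dominated convergence gives $I_\kappa(W^\eta)\to I_\kappa(W^0)$.

Also, $0$ is a regular value of $W^\eta$ for small $\eta>0$. Indeed, a singular zero lies in $\mc$, so $P_\xi^\eta=0$ there. At a limit of such points as $\eta\to0$ we would have $P_\xi=0$, and hence $P\ne0$. Then $W^0=0$ and $\nabla_yW^0=0$ would force $\psi_1=0$ and $\nabla\psi_1=0$, contrary to Hopf's lemma.

Fix $\eta>0$ so that $W^\eta$ changes sign, has $0$ as a regular value, and has $I_\kappa(W^\eta)<0$. Its zero set is a compact hypersurface in $\mc$, and $I_\kappa$ is an integral over this hypersurface. So all three properties persist under small $C^1$ perturbations of $W^\eta$ and small uniform perturbations of the coefficients in $I_\kappa$.

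\smallskip\noindent\emph{Step 3: the nonlinear problem on $\mc$.} Consider
\begin{equation}\label{ls}
(\Delta_\kappa+\lambda)\hat W+\delta\big(\mu_1\hat W_{\xi\xi}+\mu_2\hat W-|\hat W|\hat W\big)=0,\qquad\hat W=\eta\ \text{ on }\partial\mc .
\end{equation}
Write $\hat W=W+\zeta$, with $W\in\eta\chi+\mathcal V$ and $\zeta\in W^{2,p}\cap W_0^{1,p}$ orthogonal to $\mathcal V$. Near the translates of $W^\eta$, the component of (\ref{ls}) orthogonal to $\mathcal V$ determines a translation-equivariant $C^1$ map $\zeta(W,\delta)$ with $\zeta(W,0)=0$. The remaining component, divided by $-\delta$, is the gradient of a translation-invariant function of $W$, namely $\delta^{-1}$ times the energy of (\ref{ls}) at $W+\zeta$. As $\delta\to0$ this vector field tends in $C^1$ to the gradient of $\mathcal R$ on $\eta\chi+\mathcal V$.

For small $\delta>0$, Step 2 therefore gives a solution $\hat W$ of (\ref{ls}) close to $W^\eta$ in $W^{2,p}$. The kernel of its linearisation is isomorphic to that of the reduced problem, and so is spanned by $\hat W_\xi$. Fix such a $\delta$ and put
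$$a=\lambda+\delta\mu_2,\qquad\kappa_1^2=\kappa^2+\delta\mu_1,\qquad w^*=\delta\hat W/a,\qquad m=\delta\eta/a .$$
Then $\Delta_{\kappa_1}w^*+aw^*(1-|w^*|)=0$ and $w^*=m$ on $\partial\mc$. Moreover $w^*$ changes sign, has $0$ as a regular value, and satisfies $I_{\kappa_1}(w^*)<0$.

\smallskip\noindent\emph{Step 4: bending the cylinder and taking $b\ne a$.} For large $n$ let $R=n/\kappa_1$ and $\Omega=\{x:(r-R,x')\in D\}$. In the variables $\xi=n\theta$, $y=(r-R,x')$, the Laplacian is
$$\Delta=\Delta_y+\frac1{R+y_1}\partial_{y_1}+\frac{\kappa_1^2}{(1+y_1/R)^2}\partial_\xi^2 ,$$
a regular perturbation of $\Delta_{\kappa_1}$. We solve
$$\Delta w+h(w)=cw_\xi,\qquad w|_{\partial\mc}=m,\qquad\int_\mc(w-w^*)w^*_\xi=0$$
for $(w,c)$ near $(w^*,0)$, with $(1/R,b)$ near $(0,a)$. The map $w\mapsto h(w)$ is $C^1$ from a $W^{2,p}$-neighbourhood of $w^*$ into $L^p$, because all functions in it have null zero sets. The linearisation in $(w,c)$ is invertible by Step 3, so the implicit function theorem applies. Multiplying by $(R+y_1)w_\xi$ and integrating gives $c=0$.

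Fix $n$ large and $b\ne a$ close to $a$, and call the solution $w_0$. Property (i) persists. The linearisation in $(w,c)$ remains invertible, which gives (ii). Finally, projecting the zero set along the circles of rotation gives
$$I(w_0)=nR\int_D\ \sum_{\xi:\,w_0=0}\sgn(\partial_\xi w_0)\,|\nabla w_0|^{4/3}\,(1+y_1/R)\,dy .$$
The last integral is close to $I_{\kappa_1}(w^*)<0$, which gives (iii). \qed

\section{On the failure of convergence when $N\ge2$}
\begin{theorem}\label{waves}
Let $N\ge2$, and take the data (\ref{data}) with $\Omega,a,b,m,w_0$ as in Theorem \ref{circle}. For every sufficiently large $k$, problem $(P_k)$ has a non-negative, non-stationary, time-periodic solution $(u_k,v_k)(r,\theta+c_kt,x')$. As $k\to\infty$, we have $(u_k,v_k)\to(w_0^+,w_0^-)$ uniformly, and
\begin{equation}\label{speed}
k^{2/3}c_k\to C_0\,(a-b)\,\frac{I(w_0)}{\|\partial_\theta w_0\|_2^2}\ne0,
\end{equation}
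where $C_0>0$ is an absolute constant.
\end{theorem}
\pf We work with functions that are $2\pi/n$-periodic in $\theta$, and put $\ep=k^{-1/3}$. In terms of $v$ and $w=u-v$, a rotating wave is a solution of
\begin{align}
\Delta v-cv_\theta&=v\big((k+b)v+kw-b\big),&v|_{\partial\Omega}&=0,\label{veq}\\
\Delta w-cw_\theta&=-h(w)-R_k,&w|_{\partial\Omega}&=m,\label{weq}
\end{align}
where $R_k=f(w+v)-g(v)-h(w)$.

We shall use the following Keller--Osserman bound, for $|c|\le1$ and bounded radii $\rho$. Suppose that $\Delta Z-cZ_\theta\ge kZ^2$ wherever $Z>0$ in $B_\rho(x_0)\cap\Omega$, and that $Z\le0$ on $B_\rho(x_0)\cap\partial\Omega$. Then
\begin{equation}\label{ko}
Z(x_0)\le C/(k\rho^2).
\end{equation}
This follows by comparison with $Ck^{-1}\rho^2(\rho^2-|x-x_0|^2)^{-2}$. If $c=0$, it holds for all radii.

\smallskip\noindent\emph{Step 1: solving for $v$.} Let $|c|\le1$, and let $w$ be $C^1$-close to $w_0$ and equal to $m$ on $\partial\Omega$. Extend $w$ by $m$ outside $\Omega$, and let $L$ be a common Lipschitz constant for these functions. We claim that for large $k$, equation (\ref{veq}) has a unique positive solution, and that
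\begin{equation}\label{near}
|v-w^-|\le C\ep .
\end{equation}

Suppose $w^-(x_0)>C_1\ep$, where $C_1>L$. Then $B_\ep(x_0)\subset\Omega$. With $z=(1-|x-x_0|^2/\ep^2)^+$, we have in this ball
$$(\Delta-c\partial_\theta)z^2\ge\ep^{-2}(8-Cz)\ge-C'\ep^{-2}z^2 .$$
For $\underline v=(w^-(x_0)-C_1\ep)z^2$, we also have $(k+b)\underline v+kw-b\le C-(C_1-L)\ep^{-2}$ there. So $\underline v$ is a subsolution if $C_1$ is large. Large constants are supersolutions. Hence a positive solution exists. It is unique by the usual sweeping argument for logistic equations, since the bracket in (\ref{veq}) is strictly increasing in $v$. It therefore lies above every such $\underline v$, which gives $v\ge w^--C_1\ep$. For the upper bound, apply (\ref{ko}) with $\rho=\ep$ to $Z=v-w^-(x_0)-L\ep-b/k$, for any $x_0\in\Omega$. This proves (\ref{near}).

By uniqueness, (\ref{near}) and elliptic compactness, $v$ is $2\pi/n$-periodic and depends continuously on $(w,c)$. By (\ref{near}), $|R_k|\le C\ep$.

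\smallskip\noindent\emph{Step 2: solving for $(w,c)$.} Write $w=w_0+\zeta$, with $\langle\zeta,\partial_\theta w_0\rangle=0$. Equation (\ref{weq}) becomes
\begin{equation}\label{fix}
L_{w_0}\zeta-c\,\partial_\theta w_0=c\zeta_\theta-\big[h(w_0+\zeta)-h(w_0)-h'(w_0)\zeta\big]-R_k .
\end{equation}
By Theorem \ref{circle}(ii), the left side is an isomorphism from such pairs $(\zeta,c)\in(W^{2,p}\cap W_0^{1,p})\times\R$ onto the periodic functions in $L^p$. If $\|\zeta\|_{C^1}+|c|\le\rho$, the right side has $L^p$ norm at most $o(\rho)+C\ep$, because $\{w_0=0\}$ is null. Take $\rho$ to be a large fixed multiple of $\ep$. Schauder's theorem then gives, for all large $k$, a solution $(w,c)=(w_k,c_k)$ with
$$\|w_k-w_0\|_{C^1}+|c_k|\le C\ep .$$

The function $u=w+v$ satisfies $\Delta u-cu_\theta=u(kv-a+au)$, and equals $m$ on $\partial\Omega$. On $\{u<0\}$, estimate (\ref{near}) shows that $kv-a+au\ge-2a$, and that this coefficient is non-negative unless $|w|\le C\ep$. Testing with $u^-$ gives
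$$\int_\Omega|\nabla u^-|^2\le2a\int_{\{|w|\le C\ep\}}(u^-)^2 .$$
The last set has measure $o(1)$. So H\"older's and Sobolev's inequalities give $u\ge0$ for large $k$. It remains to prove (\ref{speed}).

\smallskip\noindent\emph{Step 3: the overlap.} Put $s=\min\{u,v\}=u-w^+=v-w^-$. Suppose $|w(x_0)|\ge\ep$. On the ball of radius $|w(x_0)|/(2L)$ about $x_0$, the function $w$ has one sign, and $k|w|\ge\max\{a,b\}$. The equation for $v$ (if $w>0$) or for $u$ (if $w<0$) gives $\Delta s-cs_\theta\ge ks^2$ there. Also $s=0$ on $\partial\Omega$. Combining (\ref{ko}) with (\ref{near}), we obtain
\begin{equation}\label{decay}
0\le s\le C\ep\,(1+|w|/\ep)^{-2}\qquad\text{in }\Omega .
\end{equation}

Let $\Gamma=\{w_0=0\}$. Fix $\tau\in\R$, and take points $x_k\to x_*\in\Gamma$ with $w_k(x_k)=\ep\tau$. By (\ref{near}) and interior estimates, a subsequence of $\ep^{-1}v(x_k+\ep z)$ converges locally uniformly to a solution of
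\begin{equation}\label{inner}
\Delta V=V(V+\ell)\ \text{ in }\R^N,\qquad0\le V-\ell^-\in L^\infty,\qquad\ell(z)=\tau+\nabla w_0(x_*)\cdot z .
\end{equation}
This problem has at most one solution. Indeed, the difference $Z=V_1-V_2$ of two solutions satisfies $\Delta Z=(V_1+V_2+\ell)Z\ge Z^2$ where $Z>0$, and the Keller--Osserman bound on large balls gives $Z\le0$.

By uniqueness, $V$ is a function of $\ell$ alone. By scaling, $V-\ell^-=|\nabla\ell|^{2/3}S(|\nabla\ell|^{-2/3}\ell)$ for a universal function $S\ge0$. It is integrable by (\ref{decay}), and it is not identically zero because $\ell^-$ is not $C^1$. Put $C_0=\int_\R S>0$. We have shown that
\begin{equation}\label{prof}
\ep^{-1}s(x_k)\to|\nabla w_0(x_*)|^{2/3}\,S\big(|\nabla w_0(x_*)|^{-2/3}\tau\big).
\end{equation}

\smallskip\noindent\emph{Step 4: the speed.} Multiply (\ref{weq}) by $w_\theta$ and integrate. The terms with $\Delta w$ and $h(w)$ vanish, since $\Omega$ is rotationally invariant and $w_\theta=0$ on $\partial\Omega$. Moreover $R_k=(a-b)s+O(s(|w|+s))$. By (\ref{decay}) and the regularity of the zero level,
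\begin{equation}\label{ident}
c_k\int_\Omega w_\theta^2=(a-b)\int_\Omega s\,w_\theta+O(\ep^3|\log\ep|).
\end{equation}
Fix a small $\delta_0>0$. The region $|w|\ge\delta_0$ contributes $O(\ep^3)$ to the last integral. The coarea formula therefore gives
$$\ep^{-2}\int_\Omega s\,w_\theta=\int_{|\tau|<\delta_0/\ep}\int_{\{w=\ep\tau\}}\frac s\ep\,\frac{w_\theta}{|\nabla w|}\,dS\,d\tau+O(\ep).$$
The inner integral is bounded by $C(1+|\tau|)^{-2}$. For fixed $\tau$, the level surfaces converge to $\Gamma$ in $C^1$. By (\ref{prof}) and dominated convergence, the right side tends to
$$\int_\Gamma\int_\R|\nabla w_0|^{-1/3}S\big(|\nabla w_0|^{-2/3}\tau\big)\,\partial_\theta w_0\,d\tau\,dS=C_0I(w_0).$$
Together with (\ref{ident}), this proves (\ref{speed}). For large $k$ we thus have $c_k\ne0$ and $\partial_\theta w_k\not\equiv0$, so the wave is not stationary. \qed

\noindent{\bf Remarks.} {\em (i)} Theorems \ref{main} and \ref{waves} show that {\bf (a)} and {\bf (b)} alone guarantee convergence of all solutions for large $k$ if and only if $N=1$. For $N=2$ the domain in the example is an annulus.

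\smallskip\noindent{\em (ii)} In the example, the kernels along the circle are one-dimensional within the class of $2\pi/n$-periodic functions. This indicates why closed curves are excluded in {\bf (H)}. We have not computed the kernels outside that class, or at the other solutions of $(S)$, so we do not claim that each half of {\bf (H)} is separately necessary.

\begin{thebibliography}{99}
\bibitem{BP} P. Brunovsk\'y and P. Pol\'a\v{c}ik, On the local structure of $\omega$-limit sets of maps, \emph{Z. Angew. Math. Phys.} 48 (1997), 976--986.
\bibitem{CF} L.A. Caffarelli and A. Friedman, Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations, \emph{J. Differential Equations} 60 (1985), 420--433.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, Amer. Math. Soc., 1978.
\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, Asymptotic estimates for the spatial segregation of competitive systems, \emph{Adv. Math.} 195 (2005), 524--560.
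\bibitem{CDH} E.C.M. Crooks, E.N. Dancer and D. Hilhorst, On long-time dynamics for competition-diffusion systems with inhomogeneous Dirichlet boundary conditions, arXiv:0707.1771.
\bibitem{CDHMN} E.C.M. Crooks, E.N. Dancer, D. Hilhorst, M. Mimura and H. Ninomiya, Spatial segregation limit of a competition-diffusion system with Dirichlet boundary conditions, \emph{Nonlinear Anal. Real World Appl.} 5 (2004), 645--665.
\bibitem{DD} E.N. Dancer and Y. Du, Competing species equations with diffusion, large interactions, and jumping nonlinearities, \emph{J. Differential Equations} 114 (1994), 434--475.
\bibitem{DWZ} E.N. Dancer, K. Wang and Z. Zhang, Dynamics of strongly competing systems with many species, \emph{Trans. Amer. Math. Soc.} 364 (2012), 961--1005.
\bibitem{DZ} E.N. Dancer and Z. Zhang, Dynamics of Lotka--Volterra competition systems with large interaction, \emph{J. Differential Equations} 182 (2002), 470--489.
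\bibitem{HR} J.K. Hale and G. Raugel, Convergence in gradient-like systems with applications to PDE, \emph{Z. Angew. Math. Phys.} 43 (1992), 63--124.
\bibitem{LV} F. Lai and B. Velichkov, Uniqueness, asymptotics and rate of convergence of solutions to parabolic segregated systems, arXiv:2612.15736.
\bibitem{LT} Z. Li and S. Terracini, Multiple positive solutions near segregated profiles in Lotka--Volterra competition systems with asymmetric interactions, arXiv:2611.33975.
\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{SVZ} G. Spadaro, G. Verzini and A. Zilio, Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition, arXiv:2606.28203.
\end{thebibliography}
\end{document}
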